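\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\RHom}{R\mathcal{H}om}

\title{The Holonomic Rank Problem for Arbitrary Tautological Systems}
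\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lian and Zhu expressed a tautological system as a direct image and computed its solution rank, for a Fano manifold with finitely many orbits and a restricted parameter. We prove both formulas for every invariant projective scheme, every group and every parameter, with an explicit correction at the parameters they exclude. Neither holonomicity nor regularity is needed. We then ask whether the solution space is the homology of an algebraic family, as it is for homogeneous spaces. For finitely many orbits and a rational parameter, it always embeds in copies of an explicit Gauss--Manin local system. But it need not be a direct summand of any such system: we give a Calabi--Yau example on $\PP^{12}$. We also give an example with a reductive group in which the system underlies no mixed Hodge module.
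\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a connected complex algebraic group $G$ act linearly on a vector space $V$ of dimension $r$. Let $I\subset\C[V]$ be a $G$-stable homogeneous ideal, with quotient $S=\bigoplus_d S_d$. It defines a subscheme $X\subset\PP(V)$ and its cone $\hat X\subset V$. Put $\hat G=G\times\Gm$ and $\hg=\fg\oplus\C e$, with $e$ acting as the identity. Fix a Lie algebra homomorphism $\beta:\hg\to\C$, and put $b=\beta(e)$.

For $\xi\in\hg$, let $\xi_V$ be the vector field $x\mapsto\xi x$ on $V$. Let $Z(\xi)$ be the linear vector field on $V^\vee$ that has the same effect as $\xi_V$ on the pairing $f(a,x)=a(x)$. The \emph{tautological system} of \cite{LSY,LY} is
\[
\tau=D_{V^\vee}\big/D_{V^\vee}\big(p(\partial),\ Z(\xi)+\beta(\xi)\ :\ p\in I,\ \xi\in\hg\big).
\]
We write $\tau(G,X,\cL,\beta)$ when $X$ is a variety embedded by the complete linear system of $\cL$. The parameter with $\beta(\fg)=0$ and $b=1$ is denoted by $\beta_0$.

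The periods of the Calabi--Yau (CY) hypersurfaces $Y_a$ in a Fano manifold $X$ solve $\tau(G,X,\omega_X^{-1},\beta_0)$. The holonomic rank problem asks for the whole solution space
\[
\Sol_a(\tau)=\Hom_{D_{V^\vee}}(\tau,\cO^{an}_{V^\vee,a}),\qquad a\in V^\vee.
\]
For $X$ homogeneous of dimension $n$, it was conjectured in \cite{BHLSY} that the answer is $H_n(X-Y_a)$. Huang, Lian and Zhu \cite{HLZ} deduced this from two general formulas.
\begin{itemize}
\item The first expresses $\tau$ as a direct image. It assumes that $X$ is smooth, $\cL=\omega_X^{-1}$ and $b\notin\Z_{\le0}$ \cite[Theorems 1.7, 1.9]{HLZ}.
\item The second expresses $\Sol_a(\tau)$ as a compactly supported cohomology group of $X-Y_a$. It also assumes $b=1$, finitely many orbits and regular singularities \cite[Corollary 1.8]{HLZ}.
\end{itemize}
Later, G\"orlach, Reichelt, Sevenheck, Steiner and Walther \cite{GRSSW} treated all $\cL$ and all $b$ for homogeneous $X$.

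Our first result removes all of these hypotheses. Let $\hat\tau$ be the left $D_V$-module that corresponds to the right module
\[
\cM=D_V\Big/\Big(ID_V+\sum_{\xi\in\hg}(\xi_V+\beta(\xi))D_V\Big).
\]
It is supported on $\hat X$, and up to the antipode it is the Fourier transform of $\tau$. Let $U=\{f=1\}\subset V^\vee\times V$, with projections $\pi^\vee:U\to V^\vee$ and $q:U\to V$. The fiber of $\pi^\vee$ over $a$ is $H_a=\{x:a(x)=1\}$, and $U_a=\hat X\cap H_a$ is isomorphic to $X-Y_a$. Put
\[
\cR=H^0\pi^\vee_+q^*\hat\tau,\qquad \cF=\RHom_{D_V}(\hat\tau,\cO_V^{an})[r-1].
\]
Finally, let $E=S_m$ if $b=-m\in\Z_{\le0}$, and $E=0$ otherwise. The operators $\xi_V+\beta(\xi)$ make $E$ a finite dimensional right $\hg$-module, and $H_i(E)$ denotes its Lie algebra homology.

\begin{thm}\label{main}
Let $G$, $I$ and $\beta$ be arbitrary.
\begin{enumerate}
\item There is a canonical exact sequence of $D_{V^\vee}$-modules
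\[
H_1(E)\otimes\cO_{V^\vee}\to\cR\to\tau\to H_0(E)\otimes\cO_{V^\vee}\to0 .
\]
\item For every $a\in V^\vee$ there is a canonical exact sequence
\[
0\to H_0(E)^*\to\Sol_a(\tau)\to H^0_c(U_a,\cF|_{U_a})\xrightarrow{\ \partial_a\ }H_1(E)^*.
\]
\end{enumerate}
In particular, if $b\notin\Z_{\le0}$, then $\tau\simeq\cR$ and $\Sol_a(\tau)\simeq H^0_c(U_a,\cF|_{U_a})$.
\end{thm}

The map $\partial_a$ is given explicitly in \eqref{partial}. For a homogeneous $X$ in the CY case, $\cF|_{U_a}=\C[n]$ and we recover $H_n(X-Y_a)$. In general $\tau$ need not be holonomic, and $\Sol_a(\tau)$ may be infinite dimensional. For reductive groups we obtain the exact range in which no correction is needed.

\begin{cor}\label{range}
Let $G$ be reductive. The map $\Sol_a(\tau)\to H^0_c(U_a,\cF|_{U_a})$ is an isomorphism for all $a$ if and only if $\tau$ has no nonzero polynomial solution.
\end{cor}

One would like to eliminate $\cF$. For homogeneous spaces, and for toric manifolds in the CY case \cite{HLYZ}, the solution space is the singular homology of an algebraic pair. Correspondingly, $\tau$ underlies a mixed Hodge module; see \cite{Re,GRSSW}, and \cite{GRSW} for a derived version. In \cite{HLYZ} it is asked when chain integrals on $X$ give all solutions. In the examples there in which they do not, the missing solutions are still integrals, over chains in smaller orbits. This suggests the following general form of the holonomic rank conjecture. Call $\beta$ \emph{rational} if a positive multiple of it is the differential of a character of $\hat G$.

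\begin{ques}\label{question}
Suppose that $G$ has finitely many orbits on $X$ and that $\beta$ is rational. Over a dense open subset of $V^\vee$, is the solution sheaf of $\tau$ the homology or cohomology of some algebraic family of pairs, possibly with coefficients of finite monodromy?
\end{ques}

We show that the solution sheaf is always a subsystem of such a local system, and that in general it is not even a direct summand of one.

\begin{thm}\label{sub}
Suppose that $G$ has finitely many orbits on $X$ and that $\beta$ is rational. Replace $\hat G$ by a connected finite cover on which $\beta$ integrates to a character. Let $Q$ be a general quadratic form on $V$, and put
\[
C_a=\{(g,x)\in\hat G\times V:\ (a(x)-1)(Q(gx)-1)=0\}.
\]
Over a dense open subset of $V^\vee$, the solution sheaf of $\tau$ embeds in a finite direct sum of copies of the local system $a\mapsto H^{2r}_{\hat G\times\hat X}(\hat G\times V,C_a;\C)$.
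\end{thm}

We say that a $D$-module is \emph{of Hodge type} if it is a direct summand of a $D$-module that underlies an algebraic mixed Hodge module.

\begin{thm}\label{counter}
\begin{enumerate}
\item There is a connected group $G$ acting on $X=\PP^{12}$ with finitely many orbits and with the following property. On no dense Zariski open set is the solution sheaf of $\tau(G,X,\omega_X^{-1},\beta_0)$ a direct summand of a local system that underlies an admissible variation of mixed Hodge structure.
\item There are a connected reductive group $G$, a smooth projective $G$-variety $X$ of dimension $20$ with finitely many orbits, and a very ample $G$-linearized $\cL$, such that $\tau(G,X,\cL,\beta_0)$ is not of Hodge type.
\end{enumerate}
\end{thm}

Both examples are defined over $\mathbb Q$. By part (1), the answer to Question \ref{question} is no, already for CY hypersurfaces in projective space. Hence the complex $\cF$ in Theorem \ref{main} cannot in general be traded for the homology of an algebraic family. We do not know an example in which $G$ is reductive and $\cL=\omega_X^{-1}$ at the same time.

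Several ideas below come from earlier work. Lemma \ref{gamma} extends \cite[Lemma 2.6]{HLZ}, and Theorem \ref{main}(1) is an explicit form of the comparison between the Fourier and Radon transforms \cite{Bry,DE}. The description of formal solutions by coinvariants is from \cite{BHLSY}. In place of the Riemann--Hilbert correspondence, \S\ref{solutions} uses the Fantappi\`e transform of analytic functionals \cite{Ma}, in the spirit of \cite{DS}. The exact functor in \S\ref{finite} is a variant of Beilinson's basic lemma \cite{Be}. The principle that mixed structures yield gradings, on which Theorem \ref{counter} rests, is familiar from \cite{BGS}.

Theorem \ref{main} is proved in \S\S\ref{formula}--\ref{solutions}, and Theorem \ref{sub} in \S\ref{finite}. In \S\ref{linear} we construct a linear action with finitely many orbits whose $D$-module is not of Hodge type. From it we derive Theorem \ref{counter} in \S\ref{examples}. The appendix states the standard results (A1)--(A4) that we use.

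\section{A formula for $\tau$}\label{formula}

Put $A=\C[V^\vee]$ and $S_A=A\otimes S$, graded by the degree in $S$. Let $\delta_U$ be the delta module of $U$ in $V^\vee\times V$, with generator $\delta=\delta(f-1)$. Consider
\[
\cE=S_A\exp(f),\qquad \Delta=S\otimes_{\C[V]}\delta_U,\qquad
\cK=\sum_d(A\otimes S_d)f^{-b-d}\subset S_A[f^{-1}]f^{-b}.
\]
Each is a left $D_{V^\vee}$-module with a commuting right action of $\hg$ by the operators $\xi_V+\beta(\xi)$. On $\cK$ the element $e$ acts by zero.

The map $P\mapsto P\exp(f)$ identifies $D_{V^\vee}/D_{V^\vee}I(\partial)$ with $\cE$. It turns right multiplication by $Z(\xi)$ into $\xi_V$. Hence $\tau=H_0(\cE)$. The map $q$ is smooth, so the projection formula gives
\[
\cR=\cM\otimes_{D_V}\delta_U=H_0(\Delta).
\]
We compare both modules with $\cK$. In the next two proofs, $p$ is an element of $A\otimes S_d$, and $v$ is either a constant vector field on $V^\vee$ or one of the $\xi_V$. Thus $v$ preserves degrees, and $v(f)$ has degree one.

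\begin{lem}
The map $pf^{-b-d}\mapsto p\delta$ is an isomorphism $\cK\simeq\Delta/(e_V+b)\Delta$, compatible with $D_{V^\vee}$ and $\hg$.
\end{lem}

\begin{proof}
Filter $\Delta$ by the order of the derivatives of $\delta$. Since $q$ is flat, each graded piece is $S_A/(f-1)\simeq\cK$. As $e_V\delta^{(k)}=f\delta^{(k+1)}$, the operator $e_V+b$ maps each graded piece isomorphically to the next. So our map is bijective. Using $f\delta'=\delta'-\delta$, we get
\[
(e_V+b)\big(p\,v(f)\delta\big)=(b+d)\,p\,v(f)\delta+p\,v(f)\delta'.
\]
Therefore $v(p\delta)\equiv v(p)\delta-(b+d)p\,v(f)\delta$, and this is the image of $v(pf^{-b-d})$.
\end{proof}

Put $d_0=m+1$ if $b=-m\in\Z_{\le0}$, and $d_0=0$ otherwise. Then $\cE^+=(A\otimes S_{\ge d_0})\exp(f)$ is a submodule of $\cE$ for both actions.

\begin{lem}\label{gamma}
The map $p\exp(f)\mapsto(-1)^d\Gamma(b+d)\,pf^{-b-d}$ induces an isomorphism $\cE^+/(e_V+b)\cE^+\simeq\cK$, compatible with $D_{V^\vee}$ and $\hg$.
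\end{lem}

\begin{proof}
For $d\ge d_0$ the number $\Gamma(b+d)$ is finite and nonzero. The map commutes with $v$ because $\Gamma(s+1)=s\Gamma(s)$. We have
\[
(e_V+b)(p\exp(f))=((b+d)p+fp)\exp(f).
\]
After the degree $d$ part is rescaled by $(-1)^d\Gamma(b+d)$, these relations identify $p$ with $fp$. So the cokernel is the direct limit of the modules $A\otimes S_d$ under multiplication by $f$, which is $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The two lemmas give $H_0(\cE^+)=H_0(\cK)=\cR$. If $b\notin\Z_{\le0}$, then $\cE^+=\cE$ and we are done.

Let $b=-m$. The module $\cE/\cE^+$ is filtered by degree, with graded pieces $S_d\otimes\cO_{V^\vee}$ for $d\le m$. These carry the trivial connection, and $\hg$ acts on the first factor. The central element $e$ acts by $d-m$, so the pieces with $d<m$ have no homology. Hence $H_i(\cE/\cE^+)=H_i(E)\otimes\cO_{V^\vee}$. The long exact homology sequence gives the assertion.
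\end{proof}

The connecting map is easy to compute. It sends the class of a cycle $\sum p_i\otimes\xi_i\in E\otimes\hg$ to the class of
\begin{equation}\label{connecting}
\pm\sum_ip_i(x)\,a(\xi_ix)\,f^{-1}\in\cK .
\end{equation}

\section{Solutions of $\tau$}\label{solutions}

We now compute $\Sol_a(\cR)$. For $a=0$ the fiber of $\cK$ at $a$ is zero. Then $\Sol_0(\cR)=0$, and $U_0$ is empty. So fix $a\ne0$.

Identify $\{x:a(x)\ne0\}$ with $\Gm\times H_a$ by $(t,y)\mapsto ty$. Then $e_V=t\partial_t$, and
\begin{equation}\label{split}
\xi_V+\beta(\xi)=\xi_a+(t\partial_t+b)\,a(\xi y)
\end{equation}
for a first order operator $\xi_a$ on $H_a$. The fiber of $\cK$ at $a$ is $\C[U_a]$, and $\xi$ acts on it by $\xi_a$. Define the right $D_{H_a}$-module
\[
\cM_a=D_{H_a}\Big/\Big(ID_{H_a}+\sum_\xi\xi_aD_{H_a}\Big).
\]
Let $\cO(H_a)'$ be the space of analytic functionals, that is, the continuous dual of the space of entire functions on $H_a$. It is a right $D_{H_a}$-module.

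\begin{prop}\label{functional}
There is a canonical isomorphism $\Sol_a(\cR)\simeq\Hom_{D_{H_a}}(\cM_a,\cO(H_a)')$.
\end{prop}

\begin{proof}
By Taylor's formula, a $D_{V^\vee}$-linear map $\psi$ from $\cK$ to formal power series at $a$ is the same as a linear functional $\mu$ on the fiber $\C[U_a]$. For $p\in S_d$ the correspondence is
\begin{equation}\label{taylor}
\psi(pf^{-b-d})(a+h)=\sum_{k\ge0}\binom{-b-d}{k}\,\mu\big(p(x)h(x)^k\big).
\end{equation}
The map $\psi$ factors through $\cR=H_0(\cK)$ if and only if $\mu$ kills the images of the $\xi_a$.

We claim that $\psi$ takes values in convergent series if and only if, for some $C$,
\begin{equation}\label{bound}
|\mu(x^\alpha)|\le C^{|\alpha|+1}\quad\text{for all monomials $x^\alpha$ on $V$.}
\end{equation}
Sufficiency is clear from \eqref{taylor}. For necessity, let $p$ run through the finitely many monomials of degree $d_0$. The coefficient of $h^\alpha$ in \eqref{taylor} is
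\[
\binom{-b-d_0}{k}\frac{k!}{\alpha!}\,\mu(px^\alpha),\qquad k=|\alpha|.
\]
Since $b+d_0\notin\Z_{\le0}$, the binomial coefficients are nonzero, and their inverses grow at most polynomially in $k$. Also $k!/\alpha!\ge1$. So convergence implies \eqref{bound}.

Condition \eqref{bound} says exactly that $\mu$, regarded as a functional on $\C[H_a]$, extends continuously to entire functions. Polynomials are dense, so the extension is unique and is killed by $I$ and by the $\xi_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\Omega$ be the sheaf of holomorphic top forms on $H_a\simeq\C^{r-1}$. By Serre duality on a Stein manifold \cite{Se}, the groups $H^i_c(H_a,\Omega)$ vanish for $i\ne r-1$, and $H^{r-1}_c(H_a,\Omega)=\cO(H_a)'$. This identification respects the right action of differential operators. Resolving $\cM_a$ by finitely generated free modules, we obtain
\[
\Hom_{D_{H_a}}(\cM_a,\cO(H_a)')=H^{r-1}_c\big(H_a,\RHom_{D_{H_a}}(\cM_a,\Omega)\big).
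\]
By \eqref{split}, the restriction of $\cM$ to $\Gm\times H_a$ is the external product of $\cM_a$ with $D_{\Gm}/(t\partial_t+b)D_{\Gm}$. The Poincar\'e lemma with parameters therefore gives
\[
\RHom_{D_{H_a}}(\cM_a,\Omega)[r-1]\simeq\cF|_{H_a}.
\]
This complex is supported on $U_a$. By Proposition \ref{functional}, $\Sol_a(\cR)=H^0_c(U_a,\cF|_{U_a})$.

Now apply $\Sol_a$ to the sequence in part (1). As $\operatorname{Ext}^1_{D_{V^\vee}}(\cO_{V^\vee},\cO^{an}_{V^\vee,a})=0$, we get the sequence in part (2).
\end{proof}

The proof identifies a class in $H^0_c(U_a,\cF|_{U_a})$ with an analytic functional $\mu$. For $b\notin\Z_{\le0}$, the corresponding solution of $\tau$ is $c\mapsto\Gamma(b)\,\mu(c(x)^{-b})$. For $b\in\Z_{\le0}$, formula \eqref{connecting} gives
\begin{equation}\label{partial}
(\partial_a\mu)\Big(\sum p_i\otimes\xi_i\Big)=\pm\,\mu\Big(\sum p_i(x)\,a(\xi_ix)\Big).
\end{equation}

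\begin{proof}[Proof of Corollary \ref{range}]
The space $H_0(E)^*=\Sol_0(\tau)$ is the space of polynomial solutions. It is the kernel of the map in question, so its vanishing is necessary. If $G$ is reductive, then $E$ is semisimple, and $H_1(E)=H_0(E)\otimes H_1(\hg)$. So its vanishing is also sufficient.
\end{proof}

\begin{ex}
Take $X=\PP^1$, $\cL=\cO(d)$, $G=\Gm$, $\beta=0$ and $a$ general. Then $H^0_c(U_a,\cF|_{U_a})=H_1(\Gm-Y_a)$ has dimension $d+1$, while $H_0(E)=\C$ and $H_1(E)=\C^2$. By \eqref{partial}, $\partial_a$ records the periods of $dz/z$ and $da/a$, so it is onto. The solution rank is $1+(d+1)-2=d$. Thus both correction terms are needed.
\end{ex}

\section{Finitely many orbits}\label{finite}

We prove Theorem \ref{sub}. Under its hypotheses $\hat\tau$ is regular holonomic and $\hat G$-equivariant \cite{Ho}. So $P=\cF[1]$ belongs to the category $\mathcal A$ of equivariant perverse sheaves on $\hat X$. For a homogeneous polynomial $h$ we write $\phi_h(M)=R\Gamma(V,\{h=1\};M)$.

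By (A3), both $\phi_Q$ and $\phi_a$, for general $a$, are exact functors from $\mathcal A$ to vector spaces. Moreover $\phi_Q(M)\ne0$ whenever $M\ne0$. By (A2), the solution sheaf of $\tau$ is generically the local system $a\mapsto\phi_a(P)$.

Let $j$ be the inclusion of $\{Q\ne1\}$ in $V$, and put
\[
K=j_!j^*R\Gamma_{\hat X}\C_V[2r].
\]
Along $\{Q=1\}$, scaling gives a local product structure for every monodromic complex. Hence, with $\mathbb D$ denoting Verdier duality,
\[
R\Hom(M,K)=R\Gamma(V,j_!j^*\mathbb DM)=\phi_Q(\mathbb DM)\qquad(M\in\mathcal A).
\]
The forgetful functor from the equivariant derived category has a right adjoint \cite{BL}. Let $\cJ$ be its value on $K$. The complex underlying $\cJ$ is $R\mathrm{pr}_*\mathrm{act}^*K$, where $\mathrm{pr},\mathrm{act}:\hat G\times V\to V$ are the projection and the action. It is supported on $\hat X$.

By adjunction, $\Hom(M,\cJ[k])=0$ for all $M\in\mathcal A$ and $k\ne0$. So $\cJ$ has no perverse cohomology in negative degrees. Putting $\cJ^0={}^pH^0\cJ$, we get
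\[
\Hom_{\mathcal A}(M,\cJ^0)=\phi_Q(\mathbb DM).
\]
This functor of $M$ is exact and kills no nonzero object.

A basis of $\Hom(P,\cJ^0)$ defines a map $P\to(\cJ^0)^{\oplus t}$, with kernel $P'$, say. The restriction $\Hom(P,\cJ^0)\to\Hom(P',\cJ^0)$ is both surjective and zero, so $P'=0$. Applying $\phi_a$, we embed the solution sheaf in $t$ copies of the local system $\phi_a(\cJ^0)=H^0\phi_a(\cJ)$.

It remains to identify this local system. The central one-parameter subgroup of $\hat G$ that acts by homotheties defines an action
\[
(s_1,s_2)\cdot(g,x)=(gs_1s_2^{-1},s_2x)
\]
of $\Gm^2$ on $\hat G\times V$. It preserves $\hat G\times\hat X$, and it rescales $Q(gx)$ and $a(x)$ independently. The action of $s_2$ preserves $\mathrm{act}^*K$, so $R\mathrm{pr}_*$ commutes with restriction to $\{a=1\}$. The action of both factors shows that $R\Gamma_{\hat G\times\hat X}$ commutes with extension by zero across $C_a$. Therefore
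\[
H^0\phi_a(\cJ)=H^{2r}_{\hat G\times\hat X}(\hat G\times V,C_a;\C),
\]
and the theorem is proved. \qed

\section{A linear action that is not of Hodge type}\label{linear}

Let $N=\C^{10}$, with coordinates $n_1,\dots,n_4,y_1,\dots,y_4,w,z$, and write $\partial_i=\partial/\partial y_i$. Consider the linear vector fields
\begin{gather*}
R_1=n_1\partial_4-n_2\partial_w,\qquad R_2=n_2\partial_1-n_3\partial_3,\qquad R_3=n_3\partial_2-w\partial_z,\\
R_4=y_4\partial_z-n_4\partial_1,\qquad R_5=n_4\partial_3-n_1\partial_2 .
\end{gather*}
The only nonzero brackets among them are
\begin{equation}\label{brackets}
[R_1,R_3]=n_2\partial_z,\qquad[R_1,R_4]=n_1\partial_z,
\end{equation}
and these two fields commute with every $R_i$.

Let a torus $T$ of rank six act diagonally on $N$. We denote the weight of a coordinate by a bar. The weights $\bar n_1,\bar y_1,\dots,\bar y_4,\bar w$ form a basis of the character lattice, and the others are
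\begin{equation}\label{weights}
\begin{gathered}
\bar n_2=\bar n_1+\bar w-\bar y_4,\qquad\bar n_3=\bar n_2+\bar y_3-\bar y_1,\qquad\bar n_4=\bar n_1+\bar y_3-\bar y_2,\\
\bar z=\bar w+\bar y_2-\bar n_3=\bar y_1+\bar y_4-\bar n_4 .
\end{gathered}
\end{equation}
Each $R_i$ is then an eigenvector of $T$. Let $H\subset GL(N)$ be the connected solvable group generated by $T$ and the flows of the $R_i$, and let $\mathfrak h$ be its Lie algebra.

\begin{lem}\label{orbits}
The group $H$ has finitely many orbits on $N$.
\end{lem}

\begin{proof}
The flows fix the $n_i$. We use them, in the order listed, to make certain other coordinates of a given point zero.
\begin{enumerate}
\item[(a)] Suppose $n_1\ne0$. Use $R_1$ to kill $y_4$ and $R_5$ to kill $y_2$. If $n_2\ne0$, use $R_2$ to kill $y_1$. Then use $n_1\partial_z$ to kill $z$. The coordinates that may remain nonzero are $n_1,n_3,n_4,y_3,w$ and one of $n_2,y_1$.
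\item[(b)] Suppose $n_1=0$ and $n_2\ne0$. Use $R_1$ to kill $w$, $R_2$ to kill $y_1$, and $n_2\partial_z$ to kill $z$. There remain $n_2,n_3,n_4,y_2,y_3,y_4$.
\item[(c)] Suppose $n_1=n_2=0$. If $n_3\ne0$, use $R_3$ to kill $y_2$. If $n_4\ne0$, use $R_4$ to kill $y_1$. There remain $y_3,y_4,w,z$, one of $n_3,y_2$, and one of $n_4,y_1$.
\end{enumerate}
In each case, \eqref{weights} shows that the six remaining weights are linearly independent. So every orbit meets one of finitely many coordinate subspaces, on each of which $T$ has finitely many orbits.
\end{proof}

For a character $\chi$ of $\mathfrak h$ coming from $T$, put
\[
P_\chi=D_N\big/D_N(\xi_N-\chi(\xi):\xi\in\mathfrak h).
\]
We shall use $\chi_0=-2\bar n_1-\bar n_2-\bar n_3-\bar n_4-\bar y_3$.

\begin{prop}\label{nonhodge}
The restriction of $P_{\chi_0}$ to $\{w\ne0\}$ is not of Hodge type.
\end{prop}

The proof reduces $P=P_{\chi_0}$ to the space $\C^4$ with coordinates $y_i$. Put
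\[
M=P\Big/\Big(\sum_i\partial_{n_i}P+zP+(w-1)P\Big).
\]
This is the top cohomology of the $!$-restriction of $P$ to $\{z=0,\ w=1\}$, followed by the top cohomology of the direct image along the $n_i$. If $P$ is of Hodge type on $\{w\ne0\}$, then by (A1) so is $M$.

For $J\subset\{1,2,3,4\}$, say that a vector has \emph{type} $J$ if $y_i\partial_i$ acts on it by $-1$ for $i\in J$ and by $0$ for $i\notin J$. We write subsets without braces or commas.

\begin{lem}\label{presentation}
The module $M$ is presented by generators $u_1,u_3,u_4$, of types $3$, $14$, $2$ respectively, and the relations
\begin{equation}\label{relations}
\partial_1\partial_4u_1=\partial_3u_3,\qquad y_4\partial_2u_3=\partial_1u_4,\qquad\partial_3u_4=\partial_2u_1 .
\end{equation}
\end{lem}

\begin{proof}
First consider $M'=P/(\sum\partial_{n_i}P+zP)$, a module over the Weyl algebra $D'$ in the variables $y_i,w$. It is the quotient of $\C[n_1,\dots,n_4,\partial_z]\otimes D'$ by the right action of the operators $\xi_N-\chi_0(\xi)$.

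On $P$ modulo $\sum\partial_{n_i}P+zP$, the operator $n_i\partial_{n_i}$ acts by $-1$ and $z\partial_z$ acts by $0$. So the relations coming from $T$ say the following. A monomial $p$ in the $n_i$ and $\partial_z$, of weight $\bar p$, is an eigenvector for the action of $T$ on the variables $y_i,w$, of weight
\[
\bar p+\chi_0+\textstyle\sum_i\bar n_i=\bar p-\bar n_1-\bar y_3 .
\]
The subtorus that fixes the $y_i$ and $w$ is one dimensional, and this weight restricts to $\deg p-1$ on it. Hence only the monomials of degree one survive. Denote the classes of $n_1,\dots,n_4,\partial_z$ by $u_1,\dots,u_4,u_0$. By \eqref{weights}, their weights are, in this order,
\[
-\bar y_3,\qquad\bar w-\bar y_3-\bar y_4,\qquad\bar w-\bar y_1-\bar y_4,\qquad-\bar y_2,\qquad-\bar y_1-\bar y_2-\bar y_4 .
\]
Right multiplication by $R_i$ raises the degree by one. So the only further relations come from $p=1$:
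\[
\partial_4u_1=\partial_wu_2,\quad\partial_1u_2=\partial_3u_3,\quad\partial_2u_3=wu_0,\quad y_4u_0=\partial_1u_4,\quad\partial_3u_4=\partial_2u_1 .
\]
On $\{w\ne0\}$, the generators $u_0,u_1,w^{-1}u_2,w^{-1}u_3,u_4$ are killed by $\partial_w$, and $\partial_wu_2=w^{-1}u_2$. Setting $w=1$, we get $u_2=\partial_4u_1$ and $u_0=\partial_2u_3$. Eliminating these two generators gives \eqref{relations}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonhodge}]
Consider the quiver whose vertices are the subsets $J$, with arrows $\partial_i:J\to J\cup i$ and $y_i:J\cup i\to J$ for $i\notin J$. For $\lambda\in\C^*$ we define a representation $W_\lambda$. It is $\C$ at the ten vertices
\[
3,\ 13,\ 34,\ 134,\ 14,\ 124,\ 1,\ 12,\ 2,\ 23,
\]
and zero elsewhere. The ten $\partial$-arrows
\begin{gather*}
3\to13,\quad3\to34,\quad13\to134,\quad34\to134,\quad14\to134,\\
14\to124,\quad1\to12,\quad2\to12,\quad2\to23,\quad3\to23
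\end{gather*}
act by $1$. The two $y_4$-arrows $14\to1$ and $124\to12$ act by $\lambda$. All other arrows act by zero.

The only nonzero paths of length two go around the squares from $3$ to $134$ and from $14$ to $12$, and both squares commute. So by (A4), $W_\lambda$ is the representation attached to a $D$-module. Let $W(M)$ be the representation attached to $M$. By Lemma \ref{presentation}, a homomorphism $W(M)\to W_\lambda$ is a triple of scalars $c_1,c_3,c_4$ with
\[
c_1=c_3,\qquad\lambda c_3=c_4,\qquad c_4=c_1 .
\]
Thus $\dim\Hom(W(M),W_\lambda)$ is $1$ for $\lambda=1$, and is $0$ otherwise.

Suppose that $M\oplus M''$ underlies a mixed Hodge module $\cH$. For $i=4,3,2,1$ in turn, apply to $\cH$ the unipotent vanishing cycles along $y_i$ if $i\in J$, and the unipotent nearby cycles if $i\notin J$. We obtain mixed Hodge structures $\cH_J$. The maps $-\mathrm{can}$ and $\mathrm{var}$ make them a representation $W(\cH)$ of our quiver. The construction is additive in the underlying $D$-module, so by (A4) we have $W(\cH)=W(M)\oplus W''$ for some $W''$.

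By (A1), the $\partial$-arrows are morphisms $\cH_J\to\cH_{J\cup i}$, and the $y$-arrows are morphisms $\cH_{J\cup i}\to\cH_J(-1)$. Let $\lambda\in\C^*$ act by $\lambda^p$ on the part $I^{p,q}$ of Deligne's splitting of each $\cH_J$. This commutes with the $\partial$-arrows and rescales all $y$-arrows by the same factor $\lambda^{\pm1}$. So the isomorphism class of $W(\cH)$ does not change when the $y$-arrows are rescaled. As $W_\lambda$ is such a rescaling of $W_1$, the number
\[
\dim\Hom(W(\cH),W_\lambda)=\dim\Hom(W(M),W_\lambda)+\dim\Hom(W'',W_\lambda)
\]
is independent of $\lambda$. But both terms on the right are upper semicontinuous in $\lambda$, and the first jumps at $\lambda=1$. This is a contradiction.
\end{proof}

\section{CY hyperplane sections and reductive groups}\label{examples}

We now place the action of \S\ref{linear} inside two projective manifolds. Let $\psi$ be a character of $T$, or of a finite cover of $T$. In the second case, replace $H$ by the corresponding cover. Let $H\times SL_2$ act on $N'=N\oplus\C^2$, where $H$ scales $\C^2$ by $\psi$ and $SL_2$ acts on $\C^2$ in the standard way. By Lemma \ref{orbits} there are finitely many orbits on $N'$. The same is then true on $\PP(N'\oplus\C)=N'\sqcup\PP(N')\simeq\PP^{12}$. Put
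\[
P'_\chi=D_{N'}\big/D_{N'}(\xi_{N'}-\chi(\xi),\ \mathfrak{sl}_2:\ \xi\in\mathfrak h).
\]

\begin{lem}\label{double}
If $\chi=\chi_0$ or $\chi+2\psi=\chi_0$, then $P'_\chi$ is not of Hodge type on $\{w\ne0\}$.
\end{lem}

\begin{proof}
Let $\theta$ be the Euler operator on $\C^2$. The Casimir element shows that $\theta(\theta+2)\in D_{\C^2}\mathfrak{sl}_2$. Hence $D_{\C^2}/D_{\C^2}\mathfrak{sl}_2=\cO\oplus\delta_0$, where $\theta$ acts on the two generators by $0$ and $-2$. It follows that
\[
P'_\chi=(P_\chi\boxtimes\cO)\oplus(P_{\chi+2\psi}\boxtimes\delta_0).
\]
Now restrict to $N$, and apply (A1) and Proposition \ref{nonhodge}.
\end{proof}

We also need the form of $\hat\tau$ for smooth $X$ and $\beta=\beta_0$. Put $\mathring X=\hat X-\{0\}$. A local generator $\sigma$ of $\omega_X\otimes\cL$ is a volume form on $\mathring X$ that is homogeneous of degree one. Transpose the relations of $\cM$ with respect to $\sigma$. We find that $\hat\tau|_{V-\{0\}}$ is the direct image of the pullback to $\mathring X$ of a module $\cN$ on $X$, given locally by
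\begin{equation}\label{local}
\cN=D_X\big/D_X\big(\xi_X+\xi(\sigma)/\sigma:\ \xi\in\fg\big).
\end{equation}
If $\hat\tau$ is of Hodge type over an open subset of $X$, then so is $\cN$, locally on that subset.

The next lemma allows us to pass from the generic solution sheaf back to $\cN$.

\begin{lem}\label{full}
Let $X=\PP^n$ and $\cL=\cO(d)$, with $d\ge3$. Let $M$ be a simple $\Gm$-equivariant perverse sheaf on $\hat X$ whose support has dimension at least two. Then $\phi_a(M)\ne0$ for general $a$.
\end{lem}

\begin{proof}
We have $\hat X=\C^{n+1}/\mu_d$. Let $\tilde M$ be the intermediate extension to $\C^{n+1}$ of the pullback of $M|_{\mathring X}$. Then $M$ is the $\mu_d$-invariant part of the direct image of $\tilde M$. As $\Gm$ is connected, $\mu_d$ acts trivially on the stalk of $\tilde M$ at $0$. So $M$ and $\tilde M$ have the same stalk Euler characteristic $\epsilon$ at the origin.

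Let $h$ be a general form of degree $k$ on $\C^{n+1}$. By (A3),
\[
\epsilon-\chi(\{h=1\},\tilde M)=\dim\phi_h(\tilde M)=\sum_j\gamma_j(k-1)^j ,
\]
where $\gamma_j\ge0$ for all $j$, and $\gamma_j>0$ for some $j\ge2$. The group $\mu_k$ acts freely on $\{h=1\}$, so $k$ divides $\chi(\{h=1\},\tilde M)$. Since this holds for all $k$, we get $\epsilon=\sum_j(-1)^j\gamma_j$.

Now take $k=d$ and $h=a$. Then
\[
d\cdot\dim\phi_a(M)=d\epsilon-\chi(\{a=1\},\tilde M)=\sum_j\gamma_j\big((d-1)^j+(-1)^j(d-1)\big).
\]
Every term is nonnegative. For $j\ge2$ the coefficient of $\gamma_j$ is positive, because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(1)]
Take $\psi=\chi_0/2$, $G=H\times SL_2$, $X=\PP(N'\oplus\C)$ and $\cL=\omega_X^{-1}=\cO(13)$. In \eqref{local} we may take $\sigma=1$, so $\cN|_{N'}=P'_0$. By Lemma \ref{double}, $\cN$ is not of Hodge type on $N'\cap\{w\ne0\}$. This open set contains no fixed point of $G$, since $T$ scales $w$.

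Suppose that, on a dense open set $B$, the solution sheaf is a direct summand of a local system that underlies an admissible variation. Shrink $B$ so that $\tau|_B$ is a connection. As $\tau$ is regular holonomic, $\tau|_B$ is then of Hodge type, and so is its intermediate extension $\tau'$.

The module $\tau'$ is a subquotient of $\tau$, and all the remaining composition factors of $\tau$ vanish on $B$. By (A2) and Lemma \ref{full}, the Fourier transforms of these factors have supports of dimension at most one. These supports are $\hat G$-stable, so they lie in the union of the origin and the lines over fixed points of $G$. Away from this union, $\hat\tau$ agrees with the Fourier transform of $\tau'$, which is of Hodge type by (A2).

The bundle $\mathring X\to X$ has a section over $N'$. Restricting along it, we see that $\cN$ is of Hodge type on $N'\cap\{w\ne0\}$. This is a contradiction.
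\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
By \eqref{brackets}, the $R_i$ satisfy the Serre relations for the positive part of $A_3\times A_1\times A_1$, with $R_3,R_1,R_4$ forming the chain $A_3$. Up to a common sign, the weights of $R_1,\dots,R_5$ are
\[
\bar n_1-\bar y_4,\qquad\bar n_2-\bar y_1,\qquad\bar n_3-\bar y_2,\qquad\bar n_4-\bar y_1,\qquad\bar n_1-\bar y_2 .
\]
By \eqref{weights}, these together with $\bar n_1$ form a basis of the character lattice of $T$. So $H$ is a quotient of a Borel subgroup $B_1$, with maximal torus $T$, of
\[
G_1=PGL_4\times PGL_2\times PGL_2\times\Gm .
\]
Let $\psi$ be a character of $T$, to be chosen below. Put
\[
G=G_1\times SL_2,\qquad B'=B_1\times SL_2,\qquad X=G\times^{B'}\PP(N'\oplus\C).
\]
Then $X$ is smooth and projective, of dimension $8+12=20$, and it has finitely many $G$-orbits.

Let $\cL$ be the relative $\cO(1)$, twisted by a line bundle from $G/B'$ so that its standard generator on the chart $N'$ of the base fiber has weight $\nu$. The generator $\sigma$ of $(\omega_X\otimes\cL)|_{N'}$ then has weight $\nu+\kappa+2\psi$. Here $\kappa$ is the sum of the weight of $\omega_{G/B'}$ and the ten weights of $N$, so it does not depend on $\psi$ or $\nu$. We choose
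\[
\nu=-\chi_0-\kappa-2\psi .
\]

Over the big cell of $G/B'$, the variety $X$ is the product of the opposite unipotent group with the fiber. Extend $\sigma$ so that it is invariant under this group. Then \eqref{local} shows that, on the product of the big cell with $N'$, the module $\cN$ is $\cO\boxtimes P'_{\chi_0}$. By Lemma \ref{double}, it is not of Hodge type.

It remains to make $\cL$ very ample. Its direct image on $G/B'$ is an iterated extension of line bundles, whose weights are $\nu$, the sums of $\nu$ with the weights of $N$, and $\nu+\psi$. Each of these is $-2\psi$ or $-\psi$ plus a fixed character. Choose $-\psi$ deep in the ample cone. Then all these line bundles remain nef after tensoring with the inverse of a fixed very ample bundle. Nef line bundles on $G/B'$ are globally generated and have no $H^1$, so the twisted extension is globally generated. Hence $\cL$ is very ample.

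If $\tau(G,X,\cL,\beta_0)$ were of Hodge type, then $\hat\tau$ would be of Hodge type by (A2). So would be the restriction of $\cN$ to the chart above, over which $\cL$ is trivial. We have shown that it is not.
\end{proof}

\appendix
\section{$D$-modules and Hodge modules}

\noindent\textbf{(A1)} \cite{Sa}. Algebraic mixed Hodge modules are stable under duality, intermediate extension, nearby and vanishing cycles, and the cohomology of direct and inverse images. These operations are additive on the underlying $D$-modules, so they preserve Hodge type. For unipotent nearby and vanishing cycles, $\mathrm{can}:\psi_1\to\phi_1$ and $\mathrm{var}:\phi_1\to\psi_1(-1)$ are morphisms of mixed Hodge modules. Admissible variations of mixed Hodge structure are the smooth mixed Hodge modules.

\medskip
\noindent\textbf{(A2)} \cite{Bry}; see also \cite{CD}. Let $M$ be a monodromic regular holonomic module on $V$. Its Fourier transform is monodromic and regular holonomic. Up to a shift and the antipode, it is the restriction to $V^\vee\times\{0\}$ of the vanishing cycles of $\mathrm{pr}_V^*M$ along $f$. In particular, by (A1), it is of Hodge type if $M$ is. Its solution sheaf over a dense open set is the local system
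\[
a\mapsto H^0\big(V,\{a=1\};\RHom_{D_V}(M,\cO_V^{an})[r]\big).
\]

\medskip
\noindent\textbf{(A3)} \cite{Gi,KS}. Fix a Whitney stratification of a vector space by cones. Let $h$ be a general form of degree $k\ge1$, and let $M$ be a perverse sheaf constructible for the stratification. Then $\phi_h(M)$ is the stalk at the origin of the perverse vanishing cycles. It is concentrated in degree zero, and its dimension is the intersection number of the characteristic cycle of $M$ with the graph of $dh$.

The characteristic cycle is effective and bihomogeneous. Let $\gamma_j\ge0$ be its bidegrees, that is, its numbers of intersections with the product of a general affine subspace of codimension $j$ in the base and one of dimension $j$ in the fiber. B\'ezout's theorem then gives
\[
\dim\phi_h(M)=\sum_j\gamma_j(k-1)^j .
\]
If $M\ne0$ and $j$ is the dimension of its support, then $\gamma_j>0$.

\medskip
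\noindent\textbf{(A4)} \cite{GGM}. Consider finitely generated $D_{\C^k}$-modules on which the $y_i\partial_i$ are simultaneously diagonalizable with integer eigenvalues. Attach to such a module its spaces of vectors of type $J$, for $J\subset\{1,\dots,k\}$, with the maps $\partial_i$ and $y_i$ between them. This is an equivalence onto the category of finite dimensional quiver representations in which arrows with different indices commute and opposite arrows compose to zero. The space of type $J$ is the iterated unipotent nearby and vanishing cycle space, with $\mathrm{can}=-\partial_i$ and $\mathrm{var}=y_i$.

\end{document}
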